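# Short-term Synaptic Depression Attains the Error-correcting Limit of Activity Control in Sparse Associative Memory

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations have suggested that short-term synaptic depression enlarges the basins of attraction of an associative memory at no cost in storage capacity. We determine the size of this effect, with proofs, in the limit of sparse coding. The load is measured in units of $N/(2f\ln(1/f))$ patterns, for $N$ neurons and firing rate $f$. A cue contains a fraction $m$ of the target pattern, and its activity is $q\le1$ times that of the pattern. Without depression, the best fixed threshold recalls the cue up to load $m^2$. With depression and synchronous updating, the limit is $m^2/\max(q,1-m)$. When the synaptic recovery time is matched to the mean interval between neuronal updates, the retrieval signal can be held exactly constant and the limit becomes $m^2/q$. For a cue with no wrong neurons the gain is $1/m$, which is unbounded. No control of a positive common threshold does better without recruiting wrong neurons. If the errors in the cue are neurons that were already firing, depression surpasses every such control.

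## 1 Introduction

A cortical synapse weakens when it is used repeatedly and recovers when the presynaptic neuron rests (Abbott et al., 1997; Tsodyks and Markram, 1997). This short-term depression adjusts the gain of each synapse using local information only. A memory of sparse patterns needs some adjustment of gain, because a threshold low enough to respond to a small cue may be too low to hold the complete pattern against cross-talk. The usual remedy is a global activity control, which moves the threshold during retrieval (Amari, 1989; Hirase and Recce, 1996; Okada, 1996; Dominguez and Bollé, 1998).

Whether depression can do the same work has been disputed. Bibitchkov et al. (2002) found smaller basins at high load. Matsumoto et al. (2005) showed that a rescaled threshold leaves the steady states unchanged, and their simulations then gave larger basins. Their reference was a network whose threshold was tuned for storage capacity, and their basins remained smaller than those under activity control. They also suggested that synapses and neurons should relax on similar time scales.

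Later studies of depression treated the storage capacity (Mejias and Torres, 2009; Otsubo et al., 2011) or examined basins by simulation (Murata et al., 2014). Del Gaudio et al. (2025) and Hara and Kabashima (2026) found larger basins for a different, Hebbian form of short-term plasticity by solving dynamical mean-field equations numerically. Rigorous results on sparse memories concern static synapses (Gripon et al., 2016; Löwe and Vermet, 2026). To our knowledge, the gain due to depression has been neither computed nor proved at extensive load.

We compute it in the sparse limit, and we compare with the static network whose threshold is best for the given cue. The largest loads at which a cue $(m,q)$ is recalled are as follows.

| Network | Largest load | Theorem |
|---|---|---|
| No depression, best fixed threshold | $m^2$ | 3 |
| Depression, matched time constants | $m^2/q$ | 4 |
| Depression, synchronous updating | $m^2/\max(q,1-m)$ | 5 |
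| Any positive threshold control, with or without depression | at most $m^2/q$ | 6 |
| Matched depression, errors already firing | at least $m/(1+m(q-m))$ | 7 |

Section 2 defines the model and what counts as recall. Section 3 gives mean-field equations for the whole retrieval process and proves their validity. Sections 4 and 5 treat the storage capacity and the basins. Section 6 compares depression with inhibition, and section 7 discusses the scope of the results. The cross-talk estimates are proved in the appendix.

## 2 Model

There are $N$ neurons $s_i\in\{0,1\}$ and $p=\lfloor\alpha N\rfloor$ patterns. The elements $\xi_i^\mu\in\{0,1\}$ are independent with mean $f$. We put

$$n=fN,\qquad L=\ln(1/f),\qquad a=2\alpha fL,$$

and call $a$ the load. The fixed weights are

$$J_{ij}=\frac1{Nf(1-f)}\sum_{\mu=1}^p(\xi_i^\mu-f)(\xi_j^\mu-f)\quad(i\ne j),\qquad J_{ii}=0. \tag{1}$$

Neuron $j$ has a resource $x_j\in[0,1]$ and transmits $u_j=x_js_j$. The internal potentials are $h=Ju$.

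At each step, every neuron is selected independently with probability $\lambda\in(0,1]$. Unselected neurons keep their states. A selected neuron takes the value

$$s_i(t+1)=\Theta\big(h_i(t)-T(t)\big),\qquad T(t)=\hat\theta+G\Big(\frac1n\sum_js_j(t)-1\Big), \tag{2}$$

where $\Theta(z)=1$ for $z\ge0$ and $0$ otherwise. Here $\hat\theta>0$ is the threshold and $G\ge0$ is the strength of inhibition. The resources obey

$$x_j(t+1)=x_j(t)+\frac{1-x_j(t)}\tau-Ux_j(t)s_j(t),\qquad \tau\ge1,\quad0\le U<1. \tag{3}$$

For $\lambda=1$ this is the model of Matsumoto et al. (2005), whose inhibitory strength is $g=G/f$. For $\lambda<1$ it has partial updating (see Torres et al., 2008), with mean update interval $1/\lambda$. The network without depression has $U=0$ and $x\equiv1$. We write

$$\gamma=\tau U,\qquad y=\frac1{1+\gamma},\qquad\rho=1-\frac1\tau-U,\qquad\omega=\max\Big(|\rho|,1-\frac1\tau\Big)<1 .$$

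While a neuron fires, its resource follows $x\mapsto\rho x+1/\tau$ and converges to $y$.

Let $P$ be the set of active neurons of the target $\xi^1$. Let $C$ be the set active at $t=0$, and put $D=P\cup C$. The cue $C$ may depend on $\xi^1$ but is independent of the other patterns. We condition on $P$ and $C$, and assume

$$|P|/n\to1,\qquad|C\cap P|/n\to m,\qquad|C|/n\to q,\qquad0<m\le q\le1 .$$

Thus $|D|\le2n$ for large $N$, and $m$ is the initial overlap up to $O(f)$. A *partial cue* has $q=m$. The cues of Matsumoto et al. have $q=1$.

The initial resources are $x_c$ on $C\cap P$, $x_e$ on $C\setminus P$, and $1$ elsewhere. Unless stated otherwise the cue is *rested*, meaning $x_c=x_e=1$.

We let $N\to\infty$ and then $f\to0$, with $a,m,q,\lambda,\tau,U,\hat\theta,G$ fixed. Consider two requirements.

- **(R1)** At every time $t\le e^{cN}$, at most $\varepsilon n$ neurons outside $D$ are active.
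- **(R2)** At every time $t_0\le t\le e^{cN}$, the state differs from $\xi^1$ at no more than $\varepsilon n$ sites.

The network *recalls* the cue if for every $\varepsilon>0$ there is a $t_0$ such that, for every small $f$ and some $c>0$, both hold with probability tending to one. It *fails* if there is an $\varepsilon>0$ such that, for every small $f$ and all $t_0$ and $c>0$, the probability that both hold tends to zero.

## 3 Mean-field Equations during Retrieval

For $u\in[0,1]^N$ define

$$S(u)=\frac1n\sum_{j\in P}u_j,\qquad V(u)=\frac1n\sum_ju_j^2,\qquad\Sigma(u)=\sqrt{aV(u)} .$$

The signal on the target is $S(u)$. For a fixed $u$, the cross-talk has variance close to $\alpha fV=\Sigma^2/(2L)$, so it is small at a typical neuron. However, about $n$ of the $N$ neurons lie $\sqrt{2L}$ standard deviations above the mean, at the level $\Sigma$. We therefore expect retrieval when the threshold lies between $\Sigma$ and $S$.

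After one step, $u$ depends on all the patterns and this reasoning no longer applies. We replace it by an estimate that holds for all relevant $u$ at once.

**Proposition 1.** *Fix $a>0$ and $\delta,\beta\in(0,1)$. There are $\nu>0$ and $\varepsilon_0>0$ with the following property. For each $\varepsilon\in(0,\varepsilon_0]$ and all sufficiently small $f$, with probability tending to one, every $u\in[0,1]^N$ with at most $\varepsilon n$ nonzero entries outside $D$ satisfies:*

*(i) With at most $\beta\varepsilon n$ exceptions, $|h_i-\xi_i^1S(u)|\le\delta$ for $i\in D$ and $h_i\le\Sigma(u)+\delta$ for $i\notin D$.*

*(ii) If $\Sigma(u)\ge\delta$, then at least $f^{-\nu}n$ neurons outside $D$ have $h_i\ge\Sigma(u)-\delta$.*

The proof is in the appendix. We always take $\beta=\lambda/2$.

Suppose that (ii) applies and $T(t)\le\Sigma(u)-\delta$. With probability tending to one, at least $\lambda f^{-\nu}n/2>n$ neurons outside $D$ are then active at the next step. We call this a *burst*. A burst violates (R1), and it violates (R2) if it occurs after $t_0$.

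We compare the network with a reference process $(\bar s,\bar x)$. It has the same initial state and the same selections, and it obeys (3), but a selected neuron takes a prescribed value. That value is $\xi_i^1$ in the *completion process* and $0$ in the *extinction process*.

**Lemma 1.** *For either reference process:*

*(a) If $s$ and $\bar s$ differ at no more than $k$ sites at each time up to $t$, then $\|u(t)-\bar u(t)\|_1\le2k/(1-\omega)$.*

*(b) Let $I$ be a set of neurons. Suppose that at time $t$ at most $\varepsilon n$ neurons of $I$ differ from the reference, and at most $\lambda\varepsilon n/2$ of them would take a value other than the prescribed one if selected. Then at most $\varepsilon n$ neurons of $I$ differ at time $t+1$, except with probability $e^{-\lambda^2\varepsilon n/2}$.*

*(c) At each time, $S(\bar u)$, $V(\bar u)$ and $\sum_j\bar s_j/n$ are within $\varepsilon$ of their means, except with probability $6e^{-\varepsilon^2n}$.*

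*Proof.* (a) Equation (3) gives

$$x_j(t+1)-\bar x_j(t+1)=\Big(1-\frac1\tau-Us_j\Big)(x_j-\bar x_j)-U\bar x_j(s_j-\bar s_j). \tag{4}$$

The first factor has modulus at most $\omega$, so $\|x-\bar x\|_1\le k/(1-\omega)$. Also $\|u-\bar u\|_1\le\|x-\bar x\|_1+k$.

(b) A neuron that differs at $t+1$ either takes a non-prescribed value, or differed at $t$ and was not selected. The number of the latter is dominated by a binomial variable with parameters $\lfloor\varepsilon n\rfloor$ and $1-\lambda$. By Hoeffding's inequality it exceeds $(1-\lambda/2)\varepsilon n$ with at most the stated probability.

(c) Each quantity is $1/n$ times a sum of at most $2n$ independent terms in $[0,1]$, so Hoeffding's inequality applies. ∎

We now compute the means for the completion process. An active neuron of $P$ stays active. A silent neuron of $P$ has resource $1$ and turns on with probability $\lambda$. Let $m_t$, $S_t$ and $R_t$ be the limiting averages of $\bar s_j$, $\bar u_j$ and $\bar u_j^2$ over $P$. Then

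$$m_{t+1}=m_t+\lambda(1-m_t), \tag{5}$$

$$S_{t+1}=\rho S_t+\frac{m_t}\tau+\lambda(1-m_t), \tag{6}$$

$$R_{t+1}=\rho^2R_t+\frac{2\rho}\tau S_t+\frac{m_t}{\tau^2}+\lambda(1-m_t), \tag{7}$$

with $m_0=m$, $S_0=mx_c$ and $R_0=mx_c^2$.

A wrong neuron of the cue is still active at time $t$ with probability $(1-\lambda)^t$. Its resource is then $e_t=y+(x_e-y)\rho^t$. The mean activity, the mean of $V$ and the mean threshold are therefore

$$q_t=m_t+(q-m)(1-\lambda)^t,\qquad V_t=R_t+(q-m)(1-\lambda)^te_t^2,\qquad T_t=\hat\theta+G(q_t-1). \tag{8}$$

The finite-$N$ means converge to these values uniformly in $t$, because only the sizes of the three classes of neurons in $D$ depend on $N$. Since $\bar u_j^2\le\bar u_j\le\bar s_j$, we have

$$R_t\le S_t\le m_t,\qquad V_t\le q_t . \tag{9}$$

**Theorem 1.** *Suppose that for some $\Delta>0$ and all $t\ge0$,*

$$\sqrt{aV_t}+\Delta\le T_t\le S_t-\Delta . \tag{10}$$

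*Then the network recalls the cue. For $\lambda=1$, (R1) and (R2) hold with no upper limit on the time.*

*Proof.* Put $\delta=\Delta/4$ and take $\varepsilon$ small. We show by induction that $s(t)$ differs from the completion process at no more than $\varepsilon n$ sites.

Assume this up to time $t$. Then Proposition 1 applies to $u(t)$, since $\bar s$ vanishes outside $D$. By Lemma 1(a) and (c), $S(u)$, $V(u)$ and $T(t)$ are within $O(\varepsilon)$ of $S_t$, $V_t$ and $T_t$, with constants depending only on $\omega$ and $G$. For small $\varepsilon$, it follows that $S(u)$, $\Sigma(u)$ and $T(t)$ are within $\delta$ of $S_t$, $\sqrt{aV_t}$ and $T_t$.

Apart from $\lambda\varepsilon n/2$ neurons, Proposition 1(i) now gives

$$h_i\ge S_t-2\delta>T(t)\quad(i\in P),\qquad h_i\le\sqrt{aV_t}+2\delta<T(t)\quad(i\notin P).$$

Lemma 1(b) completes the induction step.

Each step has an exceptional probability that is exponentially small in $N$, so a union bound covers $e^{cN}$ steps for small $c$. For $\lambda=1$ the selections are not random and there are no exceptional events. This proves (R1).

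The distance from the completion process to $\xi^1$ never increases, and its mean at time $t$ is at most $2(1-\lambda)^tn$. This gives (R2), after renaming $\varepsilon$. ∎

Matsumoto et al. derived mean-field equations for the steady state. Equations (5)–(8) describe the transient as well, and Theorem 1 needs no independence assumption on the cross-talk.

## 4 Storage Capacity

In sections 4 and 5 we set $G=0$ and write $\theta=(1+\gamma)\hat\theta$. At a fixed point $u=ys$, so the fixed points are those of the static network with threshold $\theta$ (Matsumoto et al., 2005). The capacity also agrees when stability under the dynamics is required.

**Theorem 2.** *(a) If $a<\theta^2<1$, the network started at $s=\xi^1$ with $x=y$ on $P$ recalls the pattern. (b) If $a>\theta^2$, then (R2) fails for every cue and all initial resources.*

*Proof.* (a) Here $S_t=y$ and $V_t=y^2$. Condition (10) becomes $\sqrt a<\theta<1$.

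(b) Suppose that (R2) holds. Apply (4) on $P$ with $\bar s_j=1$ and $\bar x_j=y$. After $t_1$ further steps,

$$\sum_{j\in P}|x_j-y|\le\omega^{t_1}|P|+\frac{\varepsilon n}{1-\omega}.$$

For large $t_1$ this gives $V(u)\ge y^2-O(\varepsilon)$. Since $\sqrt a\,y>\hat\theta$, Proposition 1(ii) produces a burst when $\delta$ and $\varepsilon$ are small. This contradicts (R2). ∎

For $\theta<1$ the storage capacity is thus $\theta^2$, whatever the values of $\lambda$, $\tau$ and $U$. This is the classical value of Tsodyks and Feigel'man (1988). It approaches $1$ as $\theta\to1$.

## 5 Basins of Attraction

Depression has not yet acted at $t=0$. The first step therefore imposes the same window on every network.

**Lemma 2.** *The network fails on a rested cue if $\hat\theta<\sqrt{aq}$ or $\hat\theta>m$. If $\hat\theta>\max(m,\sqrt{aq})$, then (R2) itself fails.*

*Proof.* If $\hat\theta<\sqrt{aq}$, Proposition 1(ii) gives a burst at the first step.

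Let $\hat\theta>m$ and $\delta<(\hat\theta-m)/2$. We compare with the extinction process, for which $S(\bar u)\le m+o(1)$ and $V(\bar u)\le q+o(1)$. Assume (R1), and assume that at most $\varepsilon n$ neurons of $D$ have differed from the reference at each time so far. Lemma 1(a) gives $S(u)\le m+\delta$ for small $\varepsilon$. By Proposition 1(i), all but $\lambda\varepsilon n/2$ neurons of $D$ are below threshold. Lemma 1(b) with $I=D$ continues the induction.

Hence at most $(m(1-\lambda)^t+2\varepsilon)n$ neurons of $P$ are active at time $t$, which contradicts (R2).

If also $\hat\theta>\sqrt{aq}$, then $\Sigma(u)+\delta<\hat\theta$ for small $\delta$ and $\varepsilon$. The same induction then runs over all neurons, and (R1) is not needed. ∎

Without depression there is a second constraint. The threshold must also exceed $\sqrt a$, the cross-talk level of the complete pattern.

**Theorem 3.** *Let $U=0$. If $a<m^2$, every threshold in $(\sqrt a,m)$ recalls the cue. If $a>m^2$, every threshold fails, and for $q<1$ (R2) itself fails.*

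*Proof.* Here $S_t=m_t\ge m$ and $V_t=q_t\le1$, so Theorem 1 gives the first claim.

Let $a>m^2$. If $\hat\theta<\sqrt a$, Theorem 2(b) applies. If $\hat\theta\ge\sqrt a$, then $\hat\theta>m$, and for $q<1$ also $\hat\theta>\sqrt{aq}$. Lemma 2 applies. ∎

Depression lowers the final cross-talk. The difficulty lies in the transient, because newly recruited neurons transmit at full strength. Fast recruitment makes the cross-talk overshoot. With slow recruitment, the cue is depressed before it has been replaced. Equation (6) expresses this balance exactly:

$$S_{t+1}-y=\rho\,(S_t-y)+\Big(\lambda-\frac1\tau\Big)(1-m_t). \tag{11}$$

When $\lambda\tau=1$, the progress of retrieval $m_t$ drops out of the equation for the signal. This leads to our main result.

**Theorem 4.** *Let $a<m^2/q$, and let $\lambda\in(0,1]$ satisfy $\lambda(1-m)<m$. Choose*

$$\tau=\frac1\lambda,\qquad U=\frac{\lambda(1-m)}m,\qquad\sqrt{aq}<\hat\theta<m . \tag{12}$$

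*(a) The signal is $S_t=m$ for all $t$, and the network recalls the cue.*

*(b) Its storage capacity is $(\hat\theta/m)^2$, which can be taken arbitrarily close to $1$.*

*(c) If $\lambda\le m$, the same network recalls every rested cue $(m',q')$ with $m'\ge m$ and $aq'<\hat\theta^2$. It fails on every rested cue with $m'<\hat\theta$ or $aq'>\hat\theta^2$.*

*If instead $a>m^2/q$, the network fails for every choice of $\lambda,\tau,U,\hat\theta$.*

*Proof.* The choice (12) gives $y=m=S_0$, so (11) gives $S_t=m$. By (8) and (9), $V_t\le S_t+(q-m)=q$. Condition (10) holds, which proves (a).

Part (b) is Theorem 2 with $\theta=\hat\theta/m$.

For (c), note that $\rho=1-\lambda/m\ge0$. By (11), the cue $(m',q')$ has $S_t=m+(m'-m)\rho^t\in[m,m']$. Hence $V_t\le q'$, and Theorem 1 applies. The failures in (c) follow from Lemma 2.

Finally, if $a>m^2/q$, no threshold satisfies $\sqrt{aq}\le\hat\theta\le m$, and Lemma 2 applies again. ∎

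For a partial cue the largest load rises from $m^2$ to $m$. Equivalently, at load $a$ the smallest partial cue that can be completed falls from $\sqrt a$ to $a$. Part (c) determines the basin up to its boundary and the strip $\hat\theta\le m'<m$, which can be made arbitrarily thin.

The matching need not be precise. Put $k=\lambda\tau$. For $\rho\ge0$, equation (6) reads

$$S_{t+1}=\rho S_t+(1-\rho)\,y\,[m_t+k(1-m_t)], \tag{13}$$

so $S_t$ stays in the convex hull of $m$, $y$ and $ky$. Suppose $k\ge m$, and choose $y=m/\min(1,k)$ with $\tau\ge1/y$. Then $\rho\ge0$ and $m\le S_t\le m\max(k,1/k)$. By (9) and Theorem 1, a suitable threshold recalls a partial cue for $a<m/\max(k,1/k)$. A mismatch by a given factor thus costs at most that factor in load.

For synchronous updating, Theorem 4 covers $m>1/2$. The optimum can also be found for smaller cues.

**Theorem 5.** *Let $\lambda=1$ and $a_*=m^2/\max(q,1-m)$. If $a<a_*$, some choice of $\tau,U,\hat\theta$ recalls the cue. If $a>a_*$, every choice with $\hat\theta\ne m$ fails.*

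*Proof.* Let $a<a_*$. For $m>1/2$, Theorem 4 applies. For $m\le1/2$, take $\tau=1$, so that $S_{t+1}=1-US_t$. This map sends $[m,1-Um]$ into itself, because $m(1+U)\le1$. Thus $S_t\ge m$ for all $t$. Moreover $V_0=q$, and $V_t\le S_t\le1-Um$ for $t\ge1$. Condition (10) holds when $U$ is close to $1$ and $\hat\theta$ is slightly below $m$.

Let $a>a_*$. By Lemma 2 we may assume $\sqrt{aq}\le\hat\theta<m$. Then $a<m^2/q$, so $a>m^2/(1-m)$ and $\hat\theta<\sqrt{a(1-m)}$.

By Proposition 1(i), all but $\varepsilon n$ neurons of $P$ fire at $t=1$. Those outside $C$ still have resource $1$, so $V(u(1))\ge1-m-2\varepsilon$. Either (R1) is already violated at $t=1$, or Proposition 1(ii) gives a burst at $t=2$. ∎

With synchronous updating, depression therefore doubles the load at which half a pattern can be completed. The excluded value $\hat\theta=m$ puts the cue exactly on the edge of the window in Lemma 2.

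We next apply the theory to the protocol of Matsumoto et al., in which $q=1$ and $\theta$ is held fixed as $\gamma$ increases.

**Corollary 1.** *Let $\lambda=1$, $\rho\ge0$, $\theta<1$ and $q=1$. The network recalls the cue if*

$$m>\frac\theta{1+\gamma}\qquad\text{and}\qquad a<\frac{\theta^2}{(1+\gamma)^2},$$

*and it fails if either inequality is strictly reversed.*

*Proof.* Since $k=\tau\ge1$, equation (13) gives $S_t\ge\min(m,y)>\hat\theta$. By (9), $V_t\le1$. Theorem 1 and Lemma 2 give the two claims. ∎

Both earlier observations appear in this corollary. Depression divides the critical overlap by $1+\gamma$ at unchanged capacity, in agreement with Matsumoto et al. At loads between $\theta^2/(1+\gamma)^2$ and $\theta^2$ these cues produce a burst, so the basin shrinks at high load, as Bibitchkov et al. found.

At any load below capacity, letting $\gamma$ increase to $\theta/\sqrt a-1$ lowers the critical overlap from $\theta$ to $\sqrt a$. By Theorem 4, no choice of parameters gives a smaller value for these cues.

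## 6 Excitatory-Inhibitory Balanced Network

We now allow inhibition and, more generally, any activity control. A one-step signal-to-noise estimate with an ideal threshold suggests the limit $m^2/q$ (compare Amari, 1989; Dominguez and Bollé, 1998). The next theorem shows that further steps do not help.

**Theorem 6.** *Let the cue be rested and let $\lambda,\tau,U$ be arbitrary. Let $T(t)$ be any function of the weights and the past of the network, subject to $T(t)\ge T_{\min}$ for a constant $T_{\min}\in(0,1]$. If $a>m^2/q$, the network fails.*

*Proof.* Put $\varkappa=m/\sqrt{aq}<1$ and $\delta=(1-\varkappa)T_{\min}/5$.

In the extinction process, all active neurons have the same resource $y_t$ at time $t$. The limiting means of $S$ and $V$ are $m(1-\lambda)^ty_t$ and $q(1-\lambda)^ty_t^2$. These values satisfy $S\le\varkappa\sqrt{aV}$.

Assume (R1), and assume that at most $\varepsilon n$ neurons of $D$ have differed from this process at each time so far. For small $\varepsilon$, Lemma 1(a) and (c) give

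$$S(u)\le\varkappa\Sigma(u)+\delta .$$

Suppose $T(t)\le S(u)+\delta$. Then $T_{\min}\le T(t)\le\varkappa\Sigma(u)+2\delta$. This implies $\Sigma(u)\ge3T_{\min}/5$, that is, $(1-\varkappa)\Sigma(u)\ge3\delta$. Hence $T(t)\le\Sigma(u)-\delta$, and a burst follows, contrary to (R1).

Therefore $T(t)>S(u)+\delta$. By Proposition 1(i), all but $\lambda\varepsilon n/2$ neurons of $D$ are below threshold, and Lemma 1(b) continues the induction. The activity on $P$ decays as in Lemma 2, which contradicts (R2). ∎

The theorem includes the inhibition in (2) whenever $G<\hat\theta$. Such inhibition also attains the bound without depression. To see this, let $U=0$, $\lambda=1$ and $q<1$. Choose $T_0\in(\sqrt{aq},m)$, take $\hat\theta$ slightly above $\max(\sqrt a,T_0)$, and put $G=(\hat\theta-T_0)/(1-q)$. Then $G<\hat\theta$ and (10) holds.

For a given rested cue, matched depression is thus exactly as effective as the best activity control, although it uses no global signal. Combining the two cannot raise the limit.

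Depression can do more when the errors have a history. Suppose that the wrong neurons were already firing before the correct part of the cue arrived, for example because of a tonic background input. Their synapses are then depressed, so $x_e=y$ and $x_c=1$. A common threshold cannot use this distinction.

**Theorem 7.** *Let $q>m$, $x_c=1$ and $x_e=y$. Choose $\lambda,\tau,U$ as in Theorem 4, and $\hat\theta$ slightly below $m$. The network recalls the cue whenever*

$$a<\frac m{1+m(q-m)} .$$

*Without depression, every control allowed in Theorem 6 fails on the same set of active neurons when $a>m^2/q$.*

*Proof.* As before, $S_t=y=m$. Now $e_t=m$, so (8) and (9) give $V_t\le m+(q-m)m^2$. The assumed inequality makes $\sqrt{aV_t}$ uniformly smaller than $m$, and Theorem 1 applies. The second claim is Theorem 6 with $x\equiv1$. ∎

The first load is strictly larger than the second, because $m+(q-m)m^2<q$. For $q=1$ it is at least $4m/5$, compared with $m^2$ under activity control. The advantage is unbounded as $m\to0$. For $m>1/2$ the theorem applies with synchronous updating.

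## 7 Discussion

We have proved that, in the sparse limit, depression removes the conflict between responding to a small cue and holding the complete pattern. When $\lambda\tau=1$, the loss of resources can exactly offset the recruitment of new neurons. This turns the qualitative remark of Matsumoto et al. on time scales into an identity. The resulting network reaches the limit of activity control for rested cues and exceeds it when the errors were already firing.

The results have four limitations.

1. They concern the limit $f\to0$. They give no numerical prediction at a moderate rate such as $f=0.1$.
2. The unbounded gains require partial updating. With synchronous updating and rested cues, the gain in Theorem 5 is at most two.
3. Without inhibition, the basin of rested cues is a window. When $a>\hat\theta^2$, the complete pattern is stable with adapted synapses but causes a burst if presented with rested ones. For rested cues with $q=1$, the benefit is the preserved capacity in Corollary 1, since a static threshold retuned to the load also reaches the overlap $\sqrt a$.
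4. The upper bounds in Theorems 4–7 use (R1). They do not exclude a trajectory that first recruits many wrong neurons and later recovers. The comparison with static networks for $q<1$ in Theorem 3 has no such restriction.

## Appendix. Derivation of the Cross-talk Estimates

We prove Proposition 1. The use of union bounds over sets of erroneous neurons goes back to Newman (1988) and Komlós and Paturi (1988). Here the bounds must also be uniform over the resources and must keep the sharp constant.

Let $f\le0.1$ and put

$$\eta_i^\mu=\frac{\xi_i^\mu-f}{\sqrt{f(1-f)}},\qquad W_{ij}=\frac1N\sum_{\mu\ge2}\eta_i^\mu\eta_j^\mu\quad(i\ne j),\qquad W_{ii}=0 .$$

The vectors $u$ in Proposition 1 satisfy $Q=\sum_ju_j/n\le3$. The target pattern contributes $(\xi_i^1-f)(S(u)-fQ)/(1-f)+O(1/n)$ to $h_i$. For large $N$, therefore,

$$\big|h_i-\xi_i^1S(u)-(Wu)_i\big|\le4f . \tag{14}$$

### A.1 A tail bound

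**Lemma 3.** *Fix $f$, $c_0>0$ and $z\in(0,a/4]$. Let $w,u\in[-1,1]^N$ be deterministic, with $\|w\|_2^2\le A_1n$, $\|u\|_2^2\le A_2n$ and $A_1,A_2\ge c_0$. Put $\chi=1$ if their supports are disjoint, and $\chi=2$ otherwise. Then, uniformly in $w,u,A_1,A_2$,*

$$\Pr\big(|w^\top Wu|>z\sqrt{A_1A_2}\,n\big)\le\exp\Big(-(1-fL)\frac{z^2nL}{\chi a}+o(N)\Big).$$

*Proof.* For a single pattern, define

$$Z=\frac{w\cdot\eta}{\sqrt{A_1n}},\qquad Z'=\frac{u\cdot\eta}{\sqrt{A_2n}},\qquad\Lambda=\frac{\sum_iw_iu_i\eta_i^2}{\sqrt{A_1A_2}\,n},\qquad Y=ZZ'-\Lambda .$$

Then $Nw^\top Wu/(\sqrt{A_1A_2}\,n)$ is a sum of $p-1$ independent copies of $Y$. We first show that, for $0<\zeta\le fL/2$ and uniformly in the data,

$$\ln\mathrm Ee^{\zeta Y}\le\frac{\chi\zeta^2}{2(1-2\zeta)}+o(1). \tag{15}$$

It suffices to consider sequences along which the variances $\sigma_1^2,\sigma_2^2\le1$ and the covariance $r$ of $(Z,Z')$ converge. All coefficients are $O(N^{-1/2})$, so $(Z,Z')$ converges to a Gaussian pair. Also $\Lambda\to r$ in probability, and $|\Lambda|\le1/f$.

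To obtain uniform integrability we use the inequality of Kearns and Saul (1998), proved by Berend and Kontorovich (2013). For a Bernoulli variable $\xi$ with mean $f<1/2$ and all real $b$,

$$\mathrm Ee^{b(\xi-f)}\le\exp\frac{(1-2f)b^2}{4\ln((1-f)/f)} .$$

Thus $Z$ and $Z'$ are sub-Gaussian with variance proxy $\sigma_0^2=0.6/(fL)$. In particular, $\mathrm Ee^{bZ^2}\le(1-2b\sigma_0^2)^{-1/2}$ for $0\le2b\sigma_0^2<1$. Using $ZZ'\le(Z^2+Z'^2)/2$ and the Cauchy–Schwarz inequality,

$$\mathrm Ee^{3\zeta ZZ'/2}\le(1-3\zeta\sigma_0^2)^{-1/2}\le\sqrt{10}.$$

Hence $\mathrm Ee^{\zeta Y}$ converges to its Gaussian value.

In the Gaussian case, $ZZ'$ has the law of $\frac12\sum_\pm(r\pm\sigma_1\sigma_2)g_\pm^2$, with independent standard normal variables $g_\pm$. Put $b_\pm=\zeta(r\pm\sigma_1\sigma_2)$, so that $|b_\pm|\le2\zeta$. The limit of $\ln\mathrm Ee^{\zeta Y}$ is

$$\frac12\sum_\pm\big(-b_\pm-\ln(1-b_\pm)\big)\le\frac{b_+^2+b_-^2}{4(1-2\zeta)}=\frac{\zeta^2(r^2+\sigma_1^2\sigma_2^2)}{2(1-2\zeta)} .$$

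We have $|r|\le1$, and $r=0$ for disjoint supports. This proves (15).

Now take $\zeta=(1-fL)z/(\chi\alpha)$, which is at most $fL/2$ because $z\le a/4$. Chernoff's bound and (15) give the exponent

$$-\zeta zN+\frac{\alpha N\chi\zeta^2}{2(1-fL)}+o(N)=-(1-fL)\frac{z^2N}{2\chi\alpha}+o(N).$$

Since $N/(2\alpha)=nL/a$, this is the stated bound. Replacing $w$ by $-w$ gives the other tail. ∎

### A.2 Three uniform bounds

Choose

$$\varepsilon_0=\min\Big(1,\frac a{80},\frac{\beta^2\delta^2}{1280a}\Big),\qquad\kappa=\frac{\beta\varepsilon}4,\qquad M=\Big\lceil\frac{8(\sqrt{2a}+1)}\delta\Big\rceil,\qquad\nu=\frac\delta{12(\sqrt{2a}+1)} .$$

A *grid vector* is a vector supported on $D$ with entries in $\{0,1/M,\dots,1\}$. There are at most $(M+1)^{2n}$ of them. For small $f$, the following three statements hold with probability tending to one.

**(B1)** For all $w,u\in[-1,1]^N$ supported on $D$, we have $|w^\top Wu|\le\kappa\delta n/4$.

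By bilinearity it suffices to consider sign vectors on $D$, of which there are at most $16^n$ pairs. Apply Lemma 3 with $A_1=A_2=2$ and $z=\min(\kappa\delta/8,a/4)$. The exponent is proportional to $nL$, so the union bound succeeds when $L$ is large.

**(B2)** For all $w,v\in[-1,1]^N$ with at most $\varepsilon n$ nonzero entries each, we have $|w^\top Wv|\le\sqrt{5a\varepsilon}\,\varepsilon n$.

It suffices to consider vectors with entries $0,\pm1$ and exactly $\lfloor\varepsilon n\rfloor$ nonzero entries. There are at most $\exp\{2\varepsilon n(L+\ln(2e/\varepsilon))\}$ pairs. Apply Lemma 3 with $A_1=A_2=\varepsilon$ and $z=\sqrt{5a\varepsilon}\le a/4$. Each pair has probability at most $\exp\{-\frac52(1-fL)\varepsilon nL+o(N)\}$, and $\frac52>2$.

**(B3)** For every set $B$ of $\lceil\kappa n\rceil$ neurons outside $D$ and every grid vector $u'$,

$$\Big|\sum_{i\in B}(Wu')_i\Big|\le|B|\,\big(\Sigma(u')+\delta/8\big).$$

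Choose $d\in(0,1]$ such that $\sqrt{a(1+d)(V+d)}\le\sqrt{aV}+\delta/8$ for all $V\in[0,2]$. Apply Lemma 3 with $w=1_B$, $\chi=1$ and

$$A_1=|B|/n,\qquad A_2=V(u')+d,\qquad z=\sqrt{a\kappa(1+d)}\le a/4 .$$

Then $z\sqrt{A_1A_2}\,n\le|B|(\Sigma(u')+\delta/8)$. Each pair $(B,u')$ has probability at most $\exp\{-(1-fL)(1+d)\kappa nL+o(N)\}$. The number of pairs is at most $\exp\{\kappa nL+Kn\}$, with $K$ independent of $f$. The union bound again succeeds for small $f$.

### A.3 Proof of part (i)

Write $u=u_D+v$, where $u_D$ is supported on $D$ and $v$ outside it. Rounding down gives $u_D=u'+r/M$, with $u'$ a grid vector and $r\in[0,1]^D$.

The vector $r$ is a convex combination of $0$–$1$ vectors, and these are grid vectors. By (B3) and the choice of $M$,

$$\Big|\sum_{i\in B}(Wr/M)_i\Big|\le|B|\,\delta/8 \tag{16}$$

for every set $B$ as in (B3). We now count three kinds of exceptional neurons.

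1. At most $\kappa n$ neurons of $D$ have $|(Wu_D)_i|>\delta/4$. This follows from (B1), taking for $w$ the signs of these entries.
2. At most $\kappa n$ neurons outside $D$ have $(Wu_D)_i>\Sigma(u)+\delta/4$. This follows from (B3), (16) and $\Sigma(u')\le\Sigma(u)$.
3. At most $\kappa n$ neurons have $|(Wv)_i|>\delta/4$. Otherwise, taking for $w$ the signs of $\lceil\kappa n\rceil$ such entries in (B2) would give $\beta\delta/16<\sqrt{5a\varepsilon}$, contrary to $\varepsilon\le\varepsilon_0$.

There are at most $3\kappa n\le\beta\varepsilon n$ exceptions in all. Together with (14), and for $4f\le\delta/8$, this proves (i).

### A.4 Proof of part (ii)

By Hoeffding's inequality, with probability tending to one,

$$\sum_{j\in D}|\eta_j^\mu|\le5\sqrt f\,n\quad\text{for all }\mu\ge2,\qquad\frac1N\sum_{\mu\ge2}(\eta_j^\mu)^2\ge\alpha-1\quad\text{for all }j\in D .$$

Condition on all $\eta_j^\mu$ with $j\in D$, and assume these bounds and (B1), which involve only those variables.

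Fix a grid vector $u'$ with $\Sigma'=\Sigma(u')\ge3\delta/4$. For $i\notin D$,

$$(Wu')_i=\sum_{\mu\ge2}c_\mu\eta_i^\mu,\qquad c_\mu=\frac1N\sum_{j\in D}u'_j\eta_j^\mu .$$

Conditionally, these sums are independent for different $i$. Each summand has modulus at most $5f$. By (B1), the variance satisfies

$$\sigma^2=\sum_\mu c_\mu^2=\frac1N\Big[u'^\top Wu'+\sum_ju_j'^2\,\frac1N\sum_{\mu\ge2}(\eta_j^\mu)^2\Big]\ge\frac{\Sigma'^2}{2L}-3f .$$

Put $\ell=\Sigma'-\delta/4$. Since $\Sigma'\le\sqrt{2a}$, we have $0<\ell\le(1-3\nu)\Sigma'$. For small $f$, and uniformly in $u'$, it follows that $\ell^2/(2\sigma^2)\le(1-3\nu)L$. The standard Gaussian tail at $\ell/\sigma$ is therefore at least $2f^{1-2\nu}$.

The Berry–Esseen theorem for independent summands bounds the error of the Gaussian approximation by a constant times the sum of the third absolute moments divided by $\sigma^3$. Here this is $O(f/\sigma)=O(f\sqrt L)$. Hence

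$$\Pr\big((Wu')_i\ge\ell\big)\ge f^{1-2\nu}.$$

There are at least $N/2$ neurons outside $D$. By Chernoff's bound, at least $f^{1-2\nu}N/4$ of them have $(Wu')_i\ge\ell$, except with probability $\exp(-f^{-2\nu}n/16)$. For small $f$ this survives a union bound over the $(M+1)^{2n}$ grid vectors.

Finally, let $\Sigma(u)\ge\delta$ and decompose $u=u'+r/M+v$ as in A.3. The triangle inequality gives

$$\Sigma(u')\ge\Sigma(u)-\frac{\sqrt{2a}}M-\sqrt{a\varepsilon}\ge\Sigma(u)-\frac\delta4\ge\frac{3\delta}4 ,$$

so the preceding count applies to $u'$. Discard the neurons with $(Wr/M)_i<-\delta/8$ or $(Wv)_i<-\delta/4$. By (16) and item 3 of A.3, there are at most $2\kappa n$ of them.

For small $f$, at least $f^{-2\nu}n/4-2\kappa n\ge f^{-\nu}n$ neurons remain. By (14), each satisfies

$$h_i\ge\Sigma(u)-\frac\delta4-\frac\delta4-\frac\delta8-\frac\delta4-4f\ge\Sigma(u)-\delta .$$

This proves (ii) and completes the proof of Proposition 1. ∎
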